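\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cU}{{\cal U}}
\newcommand{\bo}{\bar{\omega}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\epf}{$~\Box$\vskip 2mm}

\begin{document}
\title{The Existence of Free $T$-categories\\ and of the Opetopic Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the forgetful functor from Burroni's $T$-categories to $T$-graphs has a left adjoint, for a cartesian monad $T$ on a Grothendieck topos or a similar category. It has one if and only if there is a monomorphism $1+TZ\to Z$ for some object $Z$. This condition passes to the free $T$-category monad, so it is also the exact condition for the whole opetopic tower over $T$ to exist. On $Set$, and on any Boolean Grothendieck topos, every cartesian monad satisfies it. On the category of posets we construct one that does not. For Grothendieck toposes in general, and already for directed graphs, the answer depends on set theory. All cartesian monads on these toposes have free $T$-categories if $V=L$ or if $Ord$ is Mahlo. Given a proper class of strongly compact cardinals, this property is equivalent to $Ord$ being Mahlo.
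\end{abstract}

MS Classification 18C15, 18M65, 18B25, 03E55 (AMS 2020).

\tableofcontents

\section{Introduction}

The opetopes of Baez and Dolan, cf. \cite{BD}, can be obtained by repeating a single step. From a cartesian monad $T$ one passes to the $T$-graphs of Burroni, cf. \cite{B}, and to the free $T$-category monad on them. Leinster defined the set of opetopes in this way, cf. \cite{Le}. Zawadowski performed the step on whole fibrations and obtained the category of opetopic sets, internally to any Grothendieck topos, cf. \cite{Z}.

The step requires a left adjoint to the forgetful functor $U_T$ from $T$-categories to $T$-graphs. The existence theorems in \cite{B}, \cite{Le} and \cite{Z} assume that $T$ preserves certain colimits. In \cite[Subsection 5.6]{Z} it is pointed out that no characterization of the monads admitting such an adjoint seems to be known. We solve this problem for cartesian monads on what we call good categories. These include all Grothendieck toposes and the category $Pos$ of posets. The answer has four parts.

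\begin{enumerate}
\item $U_T$ has a left adjoint if and only if there is a monomorphism $1+TZ\to Z$. If the step can be taken once, it can be repeated forever (Theorems \ref{criterion} and \ref{tower}).
\item On a Boolean Grothendieck topos the adjoint exists for every cartesian monad (Theorem \ref{boolean}).
\item On $Pos$ there is a cartesian monad for which it does not exist (Theorem \ref{posets}).
\item The statement that it exists for every cartesian monad on every Grothendieck topos is independent of the usual axioms, provided a proper class of strongly compact cardinals is consistent. In the presence of such a class, the statement holds exactly when $Ord$ is Mahlo (Theorem \ref{independence}).
\end{enumerate}

We do not treat non-cartesian monads, and we do not determine the exact consistency strength of the failure in 4.

The paper is organized as follows. Section \ref{sec-prelim} recalls the Burroni fibration and the initial chain of a functor. Section \ref{sec-free} contains the characterization and its iteration. The idea for the iteration is that a tree of trees can be coded by a single tree with additional unary nodes.

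In Section \ref{sec-boolean} we treat Boolean toposes. We label the leaves of a tree by their depths, measured in various ways, and multiply the tree out. A tree of rank $\kappa$ yields $\kappa$ different elements of $T(N)$, where $N$ is the natural numbers object. This bounds the ranks.

In Section \ref{sec-comb} we construct the counterexamples. Their operations have connected arities. This forces all the variables of a term to lie at the same finite depth, while closed terms can have any rank. In Section \ref{sec-toposes} we reduce the question for all Grothendieck toposes to a principle about left exact endofunctors of $Set$, and compare that principle with large cardinal axioms. A lemma on ultrafilters is proved in the Appendix.

Several ingredients are known. The initial chain is due to Ad\'amek \cite{A}, and its relation to pre-fixed points to Trnkov\'a, Ad\'amek, Koubek and Reiterman \cite{TAKR}. The passage between initial algebras and free monoids follows Kelly \cite[Sections 22, 23]{Ke}, see also \cite{BJT}. Lemma \ref{conway} is a form of the identity $(a+b)^*=a^*(ba^*)^*$ of regular algebra, cf. \cite{Co}. The connection between left exact functors, reduced powers and measurable cardinals is studied in \cite{Bl} and \cite{AKT}. The positive answer under $V=L$ adapts the use of regular ultrafilters in \cite{AKT}, where left exact functors on presheaf categories are shown to be consistently small. The lemma in the Appendix is a variant of the least function theorem of Kanamori and Ketonen, cf. \cite{Ka}, \cite{Kt}.

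\section{Burroni fibrations and initial chains}\label{sec-prelim}

\subsection{Preliminaries, good categories}

We quantify over functors between large categories, so we work in G\"odel--Bernays set theory with global choice, GBC. It is conservative over ZFC. Regular cardinals are always infinite.

A category is {\em good} if it is well-powered and has
\begin{enumerate}
\item finite limits,
\item finite coproducts that are disjoint and universal,
\item filtered colimits that commute with finite limits.
\end{enumerate}
Grothendieck toposes and $Pos$ are good, and so is any slice of a good category.

A natural transformation is {\em cartesian} if its naturality squares are pullbacks. A monad $(T,\eta,\mu)$ is {\em cartesian} if $T$ preserves pullbacks and $\eta,\mu$ are cartesian.

We use the following standard facts about good categories without comment. The initial object $0$ is strict. Coproduct injections are cartesian transformations. Finite coproducts and filtered colimits are universal, and they preserve pullback squares and monomorphisms. In particular, a cocone of cartesian transformations on a finite discrete or filtered diagram of functors induces a cartesian transformation on its colimit.

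A functor $H$ on a good category that preserves pullbacks also preserves monomorphisms, inverse images and equalizers. For a subobject $A\subseteq X$ we regard $HA$ as a subobject of $HX$.

\subsection{$T$-graphs and $T$-categories}

Let $T$ be a cartesian monad on a good category $\cC$. We recall what we need from \cite[Subsections 2.3 and 5.1]{Z}. A {\em $T$-graph} over $O$ is a span $O\leftarrow A\to TO$. The $T$-graphs form a fibration $Gph(T)\to\cC$ with fibres
\[ Gph(T)_O=\cC_{/O\times TO}. \]
Each fibre is a monoidal category. Its unit $I$ is the span $(1_O,\eta_O)$. The tensor is the pullback
\[ A\otimes B=A\times_{TO}TB \]
of $A\to TO$ and $T(B\to O)$, with legs induced by $A\to O$ and $TB\to TTO\to TO$. The monoids in the fibres are the {\em $T$-categories}. They form a fibration $Mon(T)\to\cC$, and the forgetful functor
\[ U_T:Mon(T)\longrightarrow Gph(T) \]
is a morphism of fibrations.

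The formula for the tensor shows that $(-)\otimes B$ preserves finite coproducts and filtered colimits. It also shows that $\otimes$ preserves pullbacks as a functor of two variables. We suppress the coherence isomorphisms.

\subsection{Initial chains}

Let $H$ be a pullback preserving endofunctor of a good category. Its {\em initial chain} is
\[ H_0=0,\qquad H_{\alpha+1}=H(H_\alpha),\qquad H_\delta=\mathrm{colim}_{\alpha<\delta}H_\alpha\quad(\delta\mbox{ limit}), \]
with the usual connecting morphisms. These are monomorphisms, by induction. The chain {\em stops at} $\rho$ if $H_\rho\to H_{\rho+1}$ is invertible. In that case $H_\rho$ is the initial $H$-algebra, cf. \cite{A}.

\begin{lemma}[\cite{TAKR}]\label{prefixed}
The initial chain of $H$ stops if and only if there is a monomorphism $g:HZ\to Z$ for some $Z$.
\end{lemma}

\pf If it stops at $\rho$, take $Z=H_\rho$. Conversely, the formula $z_{\alpha+1}=g\circ Hz_\alpha$ defines a cocone of monomorphisms $z_\alpha:H_\alpha\to Z$. By well-poweredness, $z_\alpha$ and $z_\beta$ represent the same subobject for some $\alpha<\beta$. Then the chain stops at $\alpha$. \epf

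\begin{lemma}\label{comparison}
Let $\cC$ be good and let $P:\cC_{/X}\to\cC$ be the forgetful functor. Let $K$ and $H$ be pullback preserving endofunctors of $\cC_{/X}$ and $\cC$, and let $\tau:PK\to HP$ be cartesian. If the initial chain of $H$ stops at $\rho$, so does that of $K$.
\end{lemma}

\pf Define a morphism of chains $f_\alpha:PK_\alpha\to H_\alpha$ by $f_{\alpha+1}=Hf_\alpha\circ\tau$, taking colimits at limit stages. We claim that the square formed by $f_\alpha$ and $f_\beta$ is a pullback for all $\alpha\leq\beta$. We use induction on $\beta$ and then on $\alpha$.

For $\alpha=0$ the claim is the strictness of $0$. If both indices are successors, the square is a naturality square of $\tau$ pasted with the image under $H$ of an earlier square. If $\alpha<\beta$ and one of them is a limit, the square is a filtered colimit of earlier ones. This proves the claim, and so $PK_\rho\to PK_{\rho+1}$ is a pullback of an isomorphism. \epf

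\section{Free $T$-categories and opetopic sets}\label{sec-free}

\subsection{A characterization of the monads with free $T$-categories}

\begin{theorem}\label{criterion}
Let $T$ be a cartesian monad on a good category $\cC$. The following are equivalent:
\begin{enumerate}
\item $U_T$ has a left adjoint;
\item there is a free $T$-category on the terminal $T$-graph;
\item there is a monomorphism $1+TZ\to Z$ for some $Z$ in $\cC$;
\item the initial chain of $1+T$ stops.
\end{enumerate}
If they hold, then $U_T$ is monadic, and the induced monad restricts to a cartesian monad $(-)^*$ on each fibre $Gph(T)_O$.
\end{theorem}

\pf $1\Rightarrow 2$ is trivial, and $3\Leftrightarrow 4$ is Lemma \ref{prefixed}.

$2\Rightarrow 3$. The terminal $T$-graph $A$ is the span $1\leftarrow T1\to T1$. Let $\iota:A\to U_TM$ be universal, lying over $u:1\to Q$. It factors through the prone morphism $u^*M\to M$, which is therefore a split epimorphism. Hence $u$ is invertible, and we may assume that $M$ is the free monoid on $A$ in $Gph(T)_1$.

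Let $M'=I+A\otimes M$. In element notation, with $e$ for the units, define $\pi:M'\to M$ and a multiplication on $M'$ by
\[ \pi(e)=e,\qquad \pi(a,x)=\iota(a)x,\qquad e\cdot n=n,\qquad (a,x)\cdot n=(a,x\,\pi(n)). \]
Only the leftmost factor is split into cases, so these formulas define morphisms. The same case distinction shows that $\pi$ preserves multiplication and that $M'$ is a monoid. Let $j:M\to M'$ be the homomorphism with $j\iota(a)=(a,e)$. Then $\pi j=1$ by freeness. Also $j\pi(e)=e$ and
\[ j\pi(a,x)=(a,e)\cdot j(x)=(a,\pi j(x))=(a,x). \]
So $\pi$ is invertible. In $\cC$ it is an isomorphism $1+TM\to M$.

$4\Rightarrow 1$. Suppose that the chain stops at $\rho$. For $A$ in $Gph(T)_O$, let $K_\alpha(A)$ be the initial chain of $I+A\otimes(-)$. The transformation
\[ O+A\times_{TO}TX\longrightarrow 1+TX \]
is cartesian in $X$. By Lemma \ref{comparison}, all the chains $K_\alpha(A)$ stop at $\rho$. Put $A^*=K_\rho(A)$, with structure isomorphism
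\[ [e,r]:I+A\otimes A^*\longrightarrow A^*. \]

We recall the standard argument that $A^*$ is the free monoid, cf. \cite[Section 23]{Ke}. An {\em $A$-action} is an object $X$ with a morphism $A\otimes X\to X$. The chain $K_\alpha(A)\otimes Y$ is the initial chain of $Y+A\otimes(-)$. So $A^*\otimes Y$ is the free $A$-action on $Y$. Let $m:A^*\otimes A^*\to A^*$ be the morphism of actions extending the identity, and let $\iota=r\circ(1\otimes e):A\to A^*$. By uniqueness of extensions, $(A^*,m,e)$ is a monoid, and its modules are the same as $A$-actions.

A morphism $f:A\to M$ into a monoid makes $M$ an $A$-action. Let $\bar f:A^*\to M$ be the morphism of actions extending the unit. It is a homomorphism, because $\bar f m$ and $m_M(\bar f\otimes\bar f)$ are morphisms of actions extending $\bar f$. Any homomorphism extending $f$ is a morphism of actions, and so equals $\bar f$. Thus $A^*$ is free in its fibre.

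It is then free in $Mon(T)$. Indeed, morphisms $A\to U_TM$ over $u$ correspond to vertical morphisms $A\to U_T(u^*M)$. These correspond to vertical homomorphisms $A^*\to u^*M$, and hence to homomorphisms $A^*\to M$ over $u$.

It remains to prove the last sentence of the theorem. Split coequalizers are preserved by every functor, in particular by the tensor powers. So $U_T$ creates coequalizers of $U_T$-split pairs, and it is monadic by Beck's theorem, as observed in \cite{B}.

By induction, each functor $A\mapsto K_\alpha(A)$ preserves pullbacks, and hence so does $(-)^*$. The transformations $e$ and $r$ are cartesian in $A$, being coproduct injections. Hence so is the unit $\iota$. Let
\[ m_\alpha:K_\alpha(A)\otimes A^*\to A^*,\qquad \nu_\alpha:K_\alpha(A^*)\to A^* \]
be the restrictions of $m$ and of the monad multiplication $\nu:A^{**}\to A^*$. They satisfy
\[ m_{\alpha+1}=[1,\;r\circ(1\otimes m_\alpha)],\qquad \nu_{\alpha+1}=[e,\;m\circ(1\otimes\nu_\alpha)], \]
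and are induced by colimits at limit stages. A tensor of cartesian transformations is cartesian. So by induction all $m_\alpha$ are cartesian in $A$, including $m=m_\rho$. A second induction shows that all $\nu_\alpha$ are cartesian, including $\nu=\nu_\rho$. \epf

We say that $T$ {\em has free $T$-categories} if it satisfies the conditions of Theorem \ref{criterion}.

\subsection{The tower over $T$}

In this subsection $T$ has free $T$-categories, and we work in one fibre $Gph(T)_O$. Its terminal object is denoted by $\top$. The next lemma codes a tree of trees by marking the root of each inner tree with a new unary node.

\begin{lemma}\label{conway}
For any $B$ there is a monomorphism $B^{**}\to(B+I)^*$.
\end{lemma}

\pf Put $Y=B^{**}$, $D=(B+I)^*$ and $X=B^*\otimes Y$. The morphism $y=e\otimes 1:Y\to X$ is mono. The object $X$ is the free $B$-action on $Y$. It also carries an $I$-action, namely the endomorphism
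\[ t:\;X=B^*\otimes Y\stackrel{r}{\longrightarrow}Y\stackrel{y}{\longrightarrow}X. \]
So $X$ is a $D$-module. Let $o:D\to X$ be the morphism of modules with $oe=ye$.

Let $\varphi:Y\to D$ be the homomorphism extending
\[ B^*=I\otimes B^*\longrightarrow D\otimes D\stackrel{m}{\longrightarrow}D, \]
where $I\to D$ is the new generator and $B^*\to D$ is induced by $B\to B+I$. Through $\varphi$, every $D$-module becomes a $B^*$-action, and $o\varphi$ is a morphism of $B^*$-actions.

On $X$ this action is the module structure $m\otimes 1:B^*\otimes X\to X$ followed by $t$. Since $(m\otimes 1)(1\otimes y)$ is the identity of $B^*\otimes Y$, the morphism $y$ is also a morphism of $B^*$-actions. Now $Y$ is the free $B^*$-action on $I$, and $o\varphi e=ye$. Hence $o\varphi=y$, and $\varphi$ is mono. \epf

\begin{theorem}\label{tower}
If $T$ has free $T$-categories then, for any $O$, the cartesian monad $(-)^*$ on the good category $Gph(T)_O$ again satisfies the conditions of Theorem \ref{criterion}.
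\end{theorem}

\pf Let $B$ be the coproduct of $\omega$ copies of $\top+I$, and let $Z=B^*$. Since $B+I\cong B$, Lemma \ref{conway} gives a monomorphism $Z^*\to Z$. Since $Z\cong I+B\otimes Z$ and $\top+I$ is a summand of $B$, the object $\top\otimes Z+Z$ is a summand of $Z$. Using $1\otimes e:\top\to\top\otimes Z$ we obtain monomorphisms
\[ \top+Z^*\longrightarrow\top\otimes Z+Z\longrightarrow Z. \]
This is condition 3 for $(-)^*$. \epf

Put $\cC_0=\cC$ and $T_0=T$. Given an object $X_n$ of $\cC_n$, put $\cC_{n+1}=Gph(T_n)_{X_n}$, and let $T_{n+1}$ be the free monoid monad on it. These categories and monads are the fibres of the tower in \cite[Subsection 5.7]{Z}. The sequences $(X_n)_{n\in\omega}$ are the {\em opetopic sets over $T$}. For the identity monad on $Set$ they are the opetopic sets of \cite{Z}. We say that the {\em tower over $T$ exists} if all the monads $T_n$ exist and are cartesian, for all choices of the $X_n$.

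\begin{corollary}\label{cor-tower}
The tower over a cartesian monad $T$ on a good category exists if and only if there is a monomorphism $1+TZ\to Z$. $~\Box$
\end{corollary}

\section{The case of Boolean toposes}\label{sec-boolean}

\begin{theorem}\label{boolean}
Every cartesian monad $T$ on a Boolean Grothendieck topos has free $T$-categories. Hence the tower over $T$ exists.
\end{theorem}

\pf We use the same name for a set and for the corresponding constant object of the topos. Fix a set of generators. Let $\kappa$ be an infinite cardinal larger than $|Hom(c,TN)|$ for each generator $c$, where $N$ is the set of natural numbers. We show that the initial chain $(W_\alpha)$ of $1+T$ stops at $\kappa$.

For $\gamma\leq\kappa$, let $D_\gamma$ be the complement of $W_\gamma$ in $W_{\gamma+1}$. Then $W_\alpha=\coprod_{\gamma<\alpha}D_\gamma$ for $\alpha\leq\kappa+1$. For $\gamma\geq 1$, the subobject $D_\gamma$ of $W_{\gamma+1}=1+TW_\gamma$ is disjoint from $W_{\beta+1}=1+TW_\beta$ whenever $\beta<\gamma$. Thus
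\begin{equation}\label{layers}
D_\gamma\subseteq TW_\gamma,\qquad D_\gamma\cap TW_\beta=0\quad(\beta<\gamma).
\end{equation}

Let $S$ be the set of finite subsets of $\kappa+1$, and let $a_\gamma:S\to S$ add the element $\gamma$. We define $p:W_{\kappa+1}\to TS$ by recursion on the summands. On $D_0$ it is constant with value $\eta(\emptyset)$. On $D_\gamma$, for $\gamma\geq 1$, it is
\[ D_\gamma\subseteq TW_\gamma\xrightarrow{Tp}TTS\xrightarrow{\mu}TS\xrightarrow{Ta_\gamma}TS. \]
Informally, $p$ multiplies a tree out and labels each leaf by the set of ranks met on the way to it. Since the monad is cartesian, for $\gamma\geq 1$ and any subset $R\subseteq S$ we have
\begin{equation}\label{step}
D_\gamma\cap p^{-1}(TR)=D_\gamma\cap T\bigl(W_\gamma\cap p^{-1}(T(a_\gamma^{-1}R))\bigr).
\end{equation}

First, $p^{-1}(T0)=0$. On $D_0$ this holds because $\eta^{-1}(T0)=0$. For $\gamma\geq1$, induction and (\ref{step}) give $D_\gamma\cap p^{-1}(T0)=D_\gamma\cap T0$, which is $0$ by (\ref{layers}).

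Next, for $1\leq\beta\leq\kappa$ let $S_\beta=\{s\in S:\beta\notin s\}$. We claim that
\begin{equation}\label{meets}
p^{-1}(TS_\beta)\subseteq W_\beta.
\end{equation}
We show by induction on $\gamma\geq\beta$ that $D_\gamma\cap p^{-1}(TS_\beta)=0$. For $\gamma=\beta$ the set $a_\beta^{-1}S_\beta$ is empty. So by (\ref{step}) and the previous paragraph the intersection is $D_\beta\cap T0=0$. For $\gamma>\beta$ we have $a_\gamma^{-1}S_\beta=S_\beta$. So by (\ref{step}) and induction the intersection is contained in $D_\gamma\cap TW_\beta=0$.

Suppose that $D_\kappa\neq 0$, and choose $x:c\to D_\kappa$ with $c$ a non-initial generator. For $1\leq\beta\leq\kappa$ define
\[ n_\beta:S\to N,\qquad n_\beta(s)=|\{\gamma\in s:\gamma\geq\beta\}|. \]
For $\beta<\beta'$ the equalizer of $n_\beta$ and $n_{\beta'}$ is contained in $S_\beta$. Suppose that $T(n_\beta)px=T(n_{\beta'})px$. As $T$ preserves equalizers, $px$ factors through $TS_\beta$. By (\ref{meets}), $x$ factors through $D_\kappa\cap W_\beta=0$, which is impossible. So the $\kappa$ morphisms $T(n_\beta)px:c\to TN$ are all different, contrary to the choice of $\kappa$. \epf

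{\bf Remark} On $Set$ there is also a counting proof. Take an infinite set $Y$ with $|Y|\geq|TT1|$ and put $Z=TY$. Since $\mu$ is cartesian, $TZ$ embeds in $TT1\times Z$. So $|1+TZ|\leq|Z|$.

\section{Cartesian monads without free $T$-categories}\label{sec-comb}

\subsection{Combs and germ functors}

Let $Gph$ be the presheaf topos of directed graphs. A graph $X$ is a function $\partial:E(X)\to V(X)\times V(X)$. We regard a poset as a graph with one edge $x\to y$ whenever $x\leq y$. Then $Pos$ is a full subcategory of $Gph$, closed under limits. In this section $\cG$ is either $Pos$ or $Gph$, and ordinals are regarded as posets.

Let $\bo=\{0<1<\ldots<\omega\}$. Let $s:\bo\to\bo$ be the successor map, with $s(\omega)=\omega$. Given a morphism $h:D\to\bo$ and objects $Y_m$, $m\in\omega$, the {\em comb}
\[ D\ltimes_h(Y_m)_m \]
is the disjoint union of the {\em spine} $D$ and the {\em teeth} $Y_m$, with one additional {\em connecting edge} $d\to y$ for all vertices $d$ of $D$ and $y$ of $Y_m$ such that $h(d)<m$. A comb of posets is a poset.

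A {\em germ functor} on $\cG$ is a left exact functor $L:\cG\to\cG$, together with a morphism $\sigma:L\bo\to\bo$, such that:
\begin{description}
\item[(L1)] $\sigma\circ Ls=s\circ\sigma$.
\item[(L2)] For any comb, the images under $L$ of the inclusions of the spine and the teeth extend to an isomorphism
\[ LD\ltimes_{\sigma\circ Lh}(LY_m)_m\;\cong\;L\bigl(D\ltimes_h(Y_m)_m\bigr). \]
\item[(L3)] For each ordinal $\beta>0$, the graph $L\beta$ has no parallel edges and has a chosen vertex $u_\beta$. For $0<\alpha\leq\beta$ there is an edge in $L\beta$ from the image of $u_\alpha$ to $u_\beta$. These two vertices are different if $\alpha<\beta$.
\end{description}
The extension in (L2) is unique, because connecting edges are determined by their ends. We treat it as an identification.

\subsection{The comb monad}

\begin{proposition}\label{combmonad}
Let $L$ be a germ functor on $\cG$. The functor
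\[ TX=\bo\ltimes_{id}(L^mX)_m \]
has the structure of a cartesian monad, and there is no monomorphism $TZ\to Z$. In particular, there is no free $T$-category on the terminal $T$-graph.
\end{proposition}

\pf {\em The monad structure.} Define $h_n:L^n\bo\to\bo$ by $h_0=id$ and $h_{n+1}=\sigma\circ Lh_n$. By induction on $n$,
\begin{equation}\label{hn}
h_{n+m}=h_n\circ L^nh_m,\qquad h_n\circ L^ns=s\circ h_n.
\end{equation}
By (L2), the $n$-th tooth of $TTX$ is
\[ L^nTX=L^n\bo\ltimes_{h_n}(L^{n+m}X)_m. \]

The unit $\eta:X\to TX$ is the inclusion of the $0$-th tooth. The multiplication $\mu:TTX\to TX$ is the identity on the spine. On the $n$-th tooth, it maps $L^n\bo$ to the spine by $s^nh_n$, and it maps $L^{n+m}X$ identically onto the $(n+m)$-th tooth.

This extends uniquely to the connecting edges. An inner one, $d\to y$ with $h_n(d)<m$, has an image because $n+h_n(d)<n+m$. An outer one, $k\to t$ with $k<n$ and $t$ in $L^nTX$, has an image because $\mu(t)$ is either a spine vertex $\geq n$ or lies in a tooth of index $\geq n$.

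Naturality and the unit laws are immediate. For associativity, note that $TTTX$ consists of the pieces
\[ \bo,\qquad L^n\bo,\qquad L^nL^m\bo,\qquad L^nL^mL^kX, \]
and of edges between different pieces. The source of such an edge lies in a piece of one of the first three kinds. Both $\mu\circ\mu_T$ and $\mu\circ T\mu$ act as the identity on the first and the fourth kind, and as $s^nh_n$ on the second. On the third kind they act as
\[ s^{n+m}h_{n+m}\qquad\mbox{and}\qquad s^nh_n\circ L^n(s^mh_m), \]
which are equal by (\ref{hn}). The remaining edges are sent to edges of $TX$ that start in the spine. Such edges are determined by their ends, so the two composites are equal.

{\em The monad is cartesian.} The graph $T1$ is the comb all of whose teeth are $1$. The fibre of $TX\to T1$ is
\begin{enumerate}
\item a singleton, over a vertex or an edge of the spine;
\item $V(L^mX)$, over the vertex of the $m$-th tooth or a connecting edge into it;
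\item $E(L^mX)$, over the loop of the $m$-th tooth.
\end{enumerate}
All these are left exact in $X$, so $T$ preserves pullbacks. The unit is cartesian because $X$ is the inverse image of the $0$-th tooth of $T1$.

The fibres of $TTX\to TT1$ have the same description. They are singletons over the subgraph induced on $\bo$ and all the $L^n\bo$. They are $V(L^{n+m}X)$ over the vertex of $L^nL^m1$ and over the connecting edges into it, and $E(L^{n+m}X)$ over its loop. By definition, $\mu$ maps each of these bijectively onto the corresponding fibre of $TX\to T1$. So the naturality square of $\mu$ at $X\to 1$ is a pullback, and $\mu$ is cartesian.

{\em There is no monomorphism $TZ\to Z$.} Let $GX\subseteq TX$ be the subgraph induced on the spine vertex $0$ and the tooth $LX$. It consists of $LX$, a new vertex $\bot$, and one edge from $\bot$ to every vertex, including itself. The functor $G$ preserves monomorphisms. By (L3), for each ordinal $\beta$ we have a monomorphism
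\[ c_\beta:\beta+1\longrightarrow G\beta,\qquad 0\mapsto\bot,\qquad\alpha\mapsto u_\alpha\quad(0<\alpha\leq\beta). \]
These commute with the inclusions of ordinals.

Suppose that $g:GZ\to Z$ is mono. Define monomorphisms $z_\beta:\beta\to Z$ by
\begin{equation}\label{growth}
z_{\beta+1}=g\circ Gz_\beta\circ c_\beta,
\end{equation}
starting with the empty map and taking unions at limit stages. For $\alpha<\beta$, the restriction of $z_{\beta+1}$ to $\alpha+1$ is $g\circ Gz_\alpha\circ c_\alpha=z_{\alpha+1}$. So the maps are compatible, and the recursion is well defined. Thus every ordinal embeds in $Z$, which is absurd. The last assertion of the proposition follows from Theorem \ref{criterion}. \epf

\subsection{The case of posets}

\begin{theorem}\label{posets}
There is a cartesian monad on $Pos$ for which $U_T$ has no left adjoint.
\end{theorem}

\pf We construct a germ functor. For a finite set $t$ of regular cardinals, let $P_t=\prod_{\theta\in t}\theta$ with the product order. It is a directed poset. For $a\in P_t$ put ${\uparrow}a=\{b\in P_t:b\geq a\}$. Let
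\[ LX=\mathrm{colim}_{(t,a)}\,X^{{\uparrow}a}. \]
Here $X^{{\uparrow}a}$ is the poset of monotone maps, and the transition maps are restrictions along the projections $P_{t'}\to P_t$, for $t\subseteq t'$. Thus an element of $LX$ is the germ of a monotone map, and germs are compared by eventual inequality. The colimit is directed but large, so we have to check that it is a set.

Let $\kappa\geq|X|$ be infinite. Split $t$ into the set $t_0$ of its members $\leq\kappa$ and the set $t_1$ of the others. Then $|P_{t_0}|\leq\kappa$, and any $\kappa$ elements of $P_{t_1}$ have an upper bound. Let $f:{\uparrow}(a_0,a_1)\to X$ be monotone. For each $\xi\geq a_0$ the map $f(\xi,-)$ is eventually constant: choose one preimage of each of its values and take an upper bound. The points from which these maps are constant have a common upper bound. So the germ of $f$ is represented on $P_{t_0}$.

Thus, on posets of size $\leq\kappa$, the functor $L$ is a small filtered colimit of limit preserving functors. Hence it is well defined and left exact.

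For a germ $f$ in $\bo$, let $\sigma(f)$ be the least $k\in\bo$ such that eventually $f\leq k$. Then (L1) is clear.

A monotone map from a directed poset to a comb either stays in the spine, or enters a tooth and remains there. A germ $f$ in the spine lies below a germ in the $m$-th tooth exactly when eventually $hf<m$, that is, when $\sigma(hf)<m$. There are no other inequalities between different pieces. This proves (L2).

For (L3), let $u_{\alpha+1}$ be the constant germ $\alpha$. For a limit $\beta$, let $u_\beta$ be the germ of an increasing cofinal map $\cf(\beta)\to\beta$. If $\alpha<\beta$, then $u_\alpha$ takes values $<\alpha$, while $u_\beta$ eventually takes values $\geq\alpha$. So $u_\alpha<u_\beta$. \epf

{\bf Remark} The same functor shows that preservation of colimits of chains is not necessary for free $T$-categories to exist. As $L$ preserves coproducts, $T=\coprod_nL^n$ is a cartesian monad on $Pos$ that preserves coproducts. So $Z=\coprod_nT^n1$ satisfies $Z\cong 1+TZ$, and the tower over $T$ exists. But for no regular $\theta$ does $T$ preserve the colimit $\theta=\bigcup_{\alpha<\theta}\alpha$.

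\subsection{The case of graphs}

Let $F:Set\to Set$ be left exact. Since $F1=1$, there is a unique natural transformation $\eta:Id\to F$. For a regular $\theta$, we call $v\in F\theta$ {\em uniform} if $v\in F(\theta\setminus\alpha)$ for all $\alpha<\theta$. We consider the following principle.
\begin{description}
\item[(U)] There is a left exact functor $F:Set\to Set$ with $F\emptyset=\emptyset$ such that $F\theta$ has a uniform element for every regular $\theta$.
\end{description}

Given such an $F$, we can choose for each ordinal $\beta>0$ an element
\begin{equation}\label{vbeta}
v_\beta\in\bigcap_{\alpha<\beta}F(\beta\setminus\alpha).
\end{equation}
For $\beta=\alpha+1$ take $\eta(\alpha)$. For a limit $\beta$, take the image of a uniform element under an increasing cofinal map $\cf(\beta)\to\beta$. For $\alpha<\beta$ we have $v_\alpha\neq v_\beta$, because $F\alpha\cap F(\beta\setminus\alpha)=F\emptyset=\emptyset$.

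\begin{proposition}\label{graphs}
If (U) holds, there is a cartesian monad on $Gph$ for which $U_T$ has no left adjoint.
\end{proposition}

\pf Again we construct a germ functor. For a set $V$ and $v\in FV$, let $\varphi_v:V\to F(V\times V)$ send $a$ to $F(b\mapsto(a,b))(v)$. Put
\[ v^{(2)}=F(\varphi_v)(v)\in FF(V\times V). \]
This is natural in $V$, and it plays the role of the Fubini square of a filter. Since $F$ preserves inverse images, for any $R\subseteq V\times V$ we have
\begin{equation}\label{fubini}
v^{(2)}\in FFR\quad\mbox{iff}\quad v\in F\bigl\{a:\;v\in F\{b:(a,b)\in R\}\bigr\}.
\end{equation}

For a graph $X$, given by $\partial:E\to V\times V$, define $LX$ as follows. A vertex is a pair $(v,w)\in FV\times FFE$ with $FF\partial(w)=v^{(2)}$. An edge from $(v,w)$ to $(v',w')$ is an element $d\in FE$ with $F\partial(d)=(v,v')$. The sets of vertices and of edges are finite limits of left exact functors of $X$. So $L$ is left exact.

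For a vertex $(v,w)$ of $L\bo$, let $\sigma(v,w)$ be the least $k\in\bo$ with $v\in F[0,k]$. Suppose there is an edge from $(v,w)$ to $(v',w')$, and $v'\in F[0,k]$. Then $(v,v')$ lies in $F\{(a,b):a\leq b\leq k\}$, and so $v\in F[0,k]$. Hence $\sigma$ is a morphism of graphs. Condition (L1) holds because $s^{-1}[0,k]=[0,k)$ for finite $k$.

To check (L2), let $(v,w)$ be a vertex of $L(D\ltimes_h(Y_m)_m)$. Apply (\ref{fubini}) to the image of $\partial$. We get $v\in FA$, where $A$ is the set of vertices $a$ such that $v$ lies in $F$ of the set of out-neighbours of $a$. If $A$ contains a vertex of some $Y_m$, then $v\in F(V(Y_m))$, because no edge leaves a tooth. Otherwise $v\in F(V(D))$. These cases exclude each other, since $F\emptyset=\emptyset$.

The spine and the teeth are induced subgraphs, and $F$ preserves inverse images. So $w$ comes from the same piece as $v$, and an edge between two vertices coming from one piece also comes from that piece. There are no edges from $LY_m$ to another piece, again since $F\emptyset=\emptyset$. The edges from $D$ to $Y_m$ form the set $h^{-1}[0,m)\times V(Y_m)$. Hence a vertex $(v,w)$ of $LD$ has exactly one edge to each vertex of $LY_m$ if $Fh(v)\in F[0,m)$, and none otherwise. This condition says that $\sigma(Lh(v,w))<m$, and (L2) follows.

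Finally, $L\beta$ has no parallel edges because $F$ preserves monomorphisms. By (\ref{vbeta}) and (\ref{fubini}), $v_\beta^{(2)}\in FF(\leq)$. So $v_\beta$ determines a vertex $u_\beta$ of $L\beta$. It has a loop, since $\leq$ contains the diagonal. For $\alpha<\beta$ we have
\[ (v_\alpha,v_\beta)\in F(\alpha\times(\beta\setminus\alpha))\subseteq F(\leq)\qquad\mbox{and}\qquad v_\alpha\neq v_\beta. \]
This proves (L3). \epf

\section{Grothendieck toposes vs large cardinals}\label{sec-toposes}

\subsection{The reduction to (U)}

\begin{theorem}\label{reduction}
The following are equivalent:
\begin{enumerate}
\item every cartesian monad on every Grothendieck topos has free $T$-categories;
\item every cartesian monad on $Gph$ has free $T$-categories;
\item every pullback preserving endofunctor of $Set$ has an initial algebra;
\item (U) fails.
\end{enumerate}
\end{theorem}

For the proof we need a lemma.

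\begin{lemma}\label{continuity}
Assume that (U) fails. For any set-indexed family of left exact functors $F_j:Set\to Set$ there is a regular $\theta$ such that $F_j\theta=\bigcup_{\alpha<\theta}F_j\alpha$ for all $j$.
\end{lemma}

\pf Suppose there is no such $\theta$. We derive (U).

For $b\in F_j2$ with $b\neq\eta(0)$, let $G_{j,b}X$ be the fibre over $b$ of the map $F_j(X+1)\to F_j2$ induced by the characteristic function of $X$. The functor $G_{j,b}$ preserves pullbacks and the terminal object, and $G_{j,b}\emptyset=\emptyset$.

Let $\lambda$ be an infinite cardinal bounding all $|F_j2|$, and let $\theta>\lambda$ be regular. Choose $j$ and $u\in F_j\theta$ lying in no $F_j\alpha$ with $\alpha<\theta$. Let $b_\alpha\in F_j2$ be the image of $u$ under the characteristic function of $\theta\setminus\alpha$. Then $b_\alpha\neq\eta(0)$. Some value $b$ is taken for cofinally many $\alpha$; let $\alpha_0$ be one of them.

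Let $g:\theta\to\theta+1$ be the identity on $\theta\setminus\alpha_0$ and send the other elements to the added point. Then $v=F_jg(u)$ belongs to $G_{j,b}\theta$. If $\alpha\geq\alpha_0$ and $b_\alpha=b$, then $u\in F_j(\theta\setminus[\alpha_0,\alpha))$, because $F_j$ preserves equalizers. So $v\in G_{j,b}(\theta\setminus\alpha)$. Thus $v$ is uniform.

For each regular $\theta\leq\lambda$, the reduced power by the filter of final segments of $\theta$ has a uniform element, namely the class of the identity. Altogether we have a set of left exact functors $G_i$ preserving $\emptyset$, such that for each regular $\theta$ some $G_i\theta$ has a uniform element.

Order the indices linearly. The composites $G_{i_1}\cdots G_{i_k}$, for $i_1<\ldots<i_k$, form a directed system whose transition maps insert the transformations $\eta:Id\to G_i$. Its colimit $F$ is left exact and preserves $\emptyset$. The natural transformations $G_i\to F$ preserve uniform elements. So $F$ witnesses (U). \epf

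\noindent{\it Proof of Theorem \ref{reduction}.}~ $1\Rightarrow 2$ is trivial, and $2\Rightarrow 4$ is Proposition \ref{graphs}.

$3\Rightarrow 4$. Let $F$ witness (U), and put $G=1+F$. The elements (\ref{vbeta}) give compatible injections $c_\beta:\beta+1\to G\beta$. If there were an injection $GZ\to Z$, the recursion (\ref{growth}) would embed every ordinal in $Z$. So $G$ has no fixed point, and hence no initial algebra.

$4\Rightarrow 1,3$. We show that the initial chain of any pullback preserving endofunctor $H$ of a Grothendieck topos $\cE$ stops. By Barr's theorem \cite{Ba}, there is a geometric morphism $q:{\cal B}\to\cE$ from a Boolean Grothendieck topos with $q^*$ conservative. Let $\Delta:Set\to{\cal B}$ be the constant object functor. The functor $R=q_*\Delta$ is left exact. Fix a set of generators of $\cE$. For each generator $c$ and each $b:c\to H1$, the functor
\[ X\longmapsto\{x:c\to HRX\;:\;H(!)\circ x=b\} \]
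is a left exact endofunctor of $Set$. By Lemma \ref{continuity} there is a regular $\theta$ such that every morphism from a generator to $HR\theta$ factors through $HR\alpha$ for some $\alpha<\theta$.

In ${\cal B}$, the object $q^*H_\theta$ is the coproduct over $\gamma<\theta$ of the complements of $q^*H_\gamma$ in $q^*H_{\gamma+1}$. This gives a morphism $q^*H_\theta\to\Delta\theta$ under which the inverse image of $\Delta\alpha$ is $q^*H_\alpha$. Let $r:H_\theta\to R\theta$ be its transpose. A subobject $A$ of $H_\theta$ is contained in $r^{-1}(R\alpha)$ if and only if $q^*A\subseteq q^*H_\alpha$, that is, if and only if $A\subseteq H_\alpha$. So $r^{-1}(R\alpha)=H_\alpha$, and
\[ (Hr)^{-1}(HR\alpha)=H_{\alpha+1}. \]
Thus every morphism from a generator to $H_{\theta+1}$ factors through some $H_{\alpha+1}\subseteq H_\theta$. The chain stops at $\theta$. \epf

\subsection{Two situations in which (U) fails}

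An ultrafilter on a regular $\theta$ is {\em uniform} if it contains all the sets $\theta\setminus\alpha$, $\alpha<\theta$. We abbreviate `for almost all arguments' to `a.e.'.

\begin{lemma}\label{small}
Let $F$ witness (U). Every regular $\theta$ carries a uniform ultrafilter $\cU$ such that $|X^\theta/\cU|\leq|FX|$ for all sets $X$.
\end{lemma}

\pf Let $v\in F\theta$ be uniform. Extend the proper filter $\{A\subseteq\theta:v\in FA\}$ to an ultrafilter $\cU$. If $f,g:\theta\to X$ satisfy $Ff(v)=Fg(v)$, then their equalizer belongs to $\cU$. So $X^\theta/\cU$ is a quotient of a subset of $FX$. \epf

We say that $Ord$ is {\em Mahlo} if every closed unbounded class of ordinals contains a regular cardinal.

\begin{proposition}\label{fails}
If $V=L$, or if $Ord$ is Mahlo, then (U) fails.
\end{proposition}

\pf Let $F$ witness (U). If $V=L$, every uniform ultrafilter is regular, by a theorem of Donder \cite{D}. A regular ultrafilter $\cU$ on $\theta$ satisfies $|\omega^\theta/\cU|=2^\theta$, cf. \cite[Proposition 4.3.7]{CK}. For $\theta\geq|F\omega|$ this contradicts Lemma \ref{small}.

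Now let $Ord$ be Mahlo. Let $C$ be the class of uncountable limit cardinals $\kappa$ such that $|F\lambda|<\kappa$ for all $\lambda<\kappa$. It is closed and unbounded. Let $\theta$ be its least regular member. Then $C\cap\theta$ is closed and unbounded in $\theta$, and consists of singular cardinals. Lemma \ref{small} gives a uniform ultrafilter $\cU$ on $\theta$ with
\begin{equation}\label{smallpower}
|\lambda^\theta/\cU|<\theta\qquad\mbox{for all }\lambda<\theta.
\end{equation}

Call $f:\theta\to\theta$ {\em unbounded} if, for each $\gamma<\theta$, we have $f>\gamma$ a.e. By Lemma \ref{least} of the Appendix, there is an unbounded $f$ such that no $g$ with $g<f$ a.e. is unbounded.

The function $\xi\mapsto\sup(C\cap f(\xi))$ is unbounded and $\leq f$, so it equals $f$ a.e. Hence $f(\xi)\in C$, and so $\cf(f(\xi))<f(\xi)$, a.e. By the choice of $f$ there is $\lambda<\theta$ with $\cf(f(\xi))\leq\lambda$ a.e. For these $\xi$, choose $k_\xi:\lambda\to f(\xi)$ with cofinal range.

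For $\gamma<\theta$, let $i_\gamma(\xi)$ be the least $i<\lambda$ with $k_\xi(i)>\gamma$. This is defined a.e. By (\ref{smallpower}), there is one function $i:\theta\to\lambda$ such that $i=i_\gamma$ a.e. for cofinally many $\gamma$. Then $\xi\mapsto k_\xi(i(\xi))$ is unbounded and $<f$ a.e. This contradicts the choice of $f$. \epf

\subsection{A situation in which (U) holds}

An uncountable cardinal $\kappa$ is {\em strongly compact} if every proper $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. In that case every regular $\theta\geq\kappa$ carries a $\kappa$-complete uniform ultrafilter.

We will iterate ultrapowers, using one coordinate for each regular $\theta$. For the result to be a set, the completeness of the ultrafilters has to tend to infinity with $\theta$. We arrange this by letting the ultrafilter on $\theta$ depend on an earlier coordinate.

\begin{proposition}\label{holds}
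If there is a proper class of strongly compact cardinals and $Ord$ is not Mahlo, then (U) holds.
\end{proposition}

\pf By assumption there is a closed unbounded class $C$ of singular cardinals, each of which is a limit of strongly compact cardinals. For $\delta\in C$, fix an increasing sequence $(\kappa_{\delta,\xi})_{\xi<\cf(\delta)}$ of strongly compact cardinals cofinal in $\delta$.

For a regular $\theta<\min C$, fix any uniform ultrafilter $\cU_\theta$ on $\theta$. For a regular $\theta>\min C$ put
\[ \theta^-=\max(C\cap\theta),\qquad\theta'=\cf(\theta^-)<\theta. \]
The maximum exists because $C$ is closed and $\theta\notin C$. For each $\xi<\theta'$, fix a $\kappa_{\theta^-,\xi}$-complete uniform ultrafilter $\cU_{\theta,\xi}$ on $\theta$.

Call a finite set $t$ of regular cardinals {\em closed} if it contains $\theta'$ whenever it contains $\theta>\min C$. Since $\theta'<\theta$, every finite set of regular cardinals is contained in a closed one. For a closed $t=\{\theta_1<\ldots<\theta_k\}$ we define an ultrafilter $\cU_t$ on $P_t=\prod_{\theta\in t}\theta$. A set $A$ belongs to $\cU_t$ if
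\[ \mbox{for almost all }x_{\theta_1},\;\ldots,\mbox{ for almost all }x_{\theta_k}:\quad x\in A. \]
Here the quantifier over $x_\theta$ refers to $\cU_\theta$ if $\theta<\min C$, and to $\cU_{\theta,x_{\theta'}}$ otherwise.

Let $t\subseteq\bar t$ be closed. The ultrafilters used for the coordinates in $t$ depend only on coordinates in $t$. So for a set depending only on these coordinates, the other quantifiers are vacuous. Thus the projection $P_{\bar t}\to P_t$ maps $\cU_{\bar t}$ to $\cU_t$. We obtain a directed system of ultrapowers with injective transition maps, and we put
\[ FX=\mathrm{colim}_t\;X^{P_t}/\cU_t. \]
All the ultrafilters used are uniform. Hence
\begin{equation}\label{tail}
x_\theta\geq\alpha\ \mbox{ a.e. for }\cU_t,\qquad\mbox{whenever }\theta\in t\mbox{ and }\alpha<\theta.
\end{equation}

We check that $FX$ is a set. Choose $\delta\in C$ with $\delta>|X|$. Let $f:P_t\to X$, and suppose that $\theta=\max t>\delta$. The set $t_0=t\setminus\{\theta\}$ is closed and contains $\theta'$. Since $\theta^-\geq\delta>|X|$, it follows from (\ref{tail}) that $\kappa_{\theta^-,x_{\theta'}}>|X|$ for almost all $x\in P_{t_0}$. For such $x$, the function $f(x,-)$ is constant a.e. for $\cU_{\theta,x_{\theta'}}$. So the class of $f$ is represented on $P_{t_0}$. Repeating this step, we can represent it using only cardinals below $\delta$.

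Thus, on sets of size $<\delta$, the functor $F$ is a small filtered colimit of ultrapowers. So it is well defined and left exact, and $F\emptyset=\emptyset$. By (\ref{tail}), the class of the projection $P_t\to\theta$, for $\theta\in t$, is a uniform element of $F\theta$. \epf

We can now collect the results of this section.

\begin{theorem}\label{independence}
Consider the statement that every cartesian monad on every Grothendieck topos has free $T$-categories. Equivalently, the tower exists over every such monad.
\begin{enumerate}
\item The statement holds if $V=L$, and it holds if $Ord$ is Mahlo.
\item If there is a proper class of strongly compact cardinals, it holds if and only if $Ord$ is Mahlo.
\item If ZFC is consistent with a proper class of strongly compact cardinals, the statement is independent of GBC.
\end{enumerate}
The same is true of its restriction to the topos of directed graphs.
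\end{theorem}

\pf Parts 1 and 2 follow from Theorem \ref{reduction}, Corollary \ref{cor-tower}, and Propositions \ref{fails} and \ref{holds}.

For 3, the statement is consistent by 1. For its negation, start with a model of ZFC with a proper class of strongly compact cardinals. If it has a regular limit of strongly compact cardinals, pass to $V_\kappa$ for the least such limit $\kappa$, which is inaccessible. In the resulting model the strongly compact cardinals form a proper class, and its limit points form a closed unbounded class with no regular member. This is a first order property, so it is consistent with GBC. By 2, it refutes the statement. \epf

{\bf Remark} Theorem \ref{boolean} holds whether or not (U) does, so it cannot be explained by hidden continuity of the monad. If $F$ witnesses (U), then $T(X,Y)=(X,Y+FX)$ is a cartesian monad on the Boolean topos $Set\times Set$. For no regular $\theta$ does it preserve colimits of $\theta$-chains.

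\section{Appendix}

We prove the lemma used in Proposition \ref{fails}. The method is that of \cite{Ka}.

\begin{lemma}\label{least}
Let $\cU$ be a uniform ultrafilter on a regular $\theta$, and suppose that $\lambda=|\omega^\theta/\cU|^+<\theta$. Then there is an unbounded $f:\theta\to\theta$ such that no $g$ with $g<f$ a.e. is unbounded.
\end{lemma}

\pf Given finite sets $S(\xi)\subseteq\theta$, call $g$ a {\em selector} if $g(\xi)\in S(\xi)$ a.e. A selector is determined by the position of $g(\xi)$ in $S(\xi)$. So there are fewer than $\lambda$ selectors, up to equality a.e.

Suppose that the lemma fails. We construct unbounded functions $f_\alpha$ and a non-decreasing sequence of ordinals $\gamma_\alpha<\theta$, for $\alpha<\lambda$, such that for $\alpha<\beta$:
\begin{description}
\item[(a)] $f_\beta<f_\alpha$ a.e.;
\item[(b)] $f_\beta(\xi)\leq f_\alpha(\xi)$ for every $\xi$ with $f_\alpha(\xi)>\gamma_\beta$.
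\end{description}
Put $f_0=id$ and $\gamma_0=0$. At a successor step, choose an unbounded $g$ with $g<f_\alpha$ a.e., and put $f_{\alpha+1}=\min(g,f_\alpha)$ and $\gamma_{\alpha+1}=\gamma_\alpha$.

Let $\delta\leq\lambda$ be a limit ordinal. Put $\gamma=\sup_{\alpha<\delta}\gamma_\alpha<\theta$ and
\[ S(\xi)=\{f_\alpha(\xi):\alpha<\delta,\;f_\alpha(\xi)>\gamma\}. \]
By (b), this is the set of values of a non-increasing sequence of ordinals, so it is finite. All $f_\alpha$ with $\alpha<\delta$ are selectors.

If $\delta<\lambda$, use the regularity of $\theta$ to choose $\gamma_\delta\geq\gamma$ such that every selector that is not unbounded is $\leq\gamma_\delta$ a.e. Let $f_\delta(\xi)$ be the least element of $S(\xi)$ above $\gamma_\delta$, or $0$ if there is none. Such an element exists a.e., because $f_0$ is unbounded. So $f_\delta$ is a selector that exceeds $\gamma_\delta$ a.e., and hence it is unbounded. Condition (b) holds by definition. It implies (a), as $f_\delta\leq f_{\alpha+1}<f_\alpha$ a.e.

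At $\delta=\lambda$ we have, by (a), $\lambda$ selectors no two of which are equal a.e. This is a contradiction. \epf

\end{document}
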